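\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Attractors for transmission problems]{Exponential attractors for
transmission problems with rough dynamic interfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a semilinear parabolic transmission problem with a nonlocal dynamic
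condition on a rough interface. Gal and Warma showed that a balance between the
bulk and interfacial nonlinearities yields global solutions and an exponential
attractor. We give a short proof of this theorem with no Moser--Alikakos
iteration. All smoothing estimates in the sup-norm come from one differential
inequality for a Lebesgue norm whose exponent becomes infinite in finite time.
The attractor is then built directly in continuous time.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the long-time behavior of the equation
\begin{equation}\label{p1}
\partial_t u-\operatorname{div}(\mathbf D\nabla u)+f(u)=0
\quad\text{in }(0,\infty)\times(\Omega\setminus\Sigma).
\end{equation}
Here $\Omega\subset\R^N$ is a bounded connected Lipschitz domain, and
$\mathbf D$ is a bounded measurable field of symmetric matrices with
$\mathbf D\ge d_0I$, $d_0>0$. On $\partial\Omega=\Gamma_D\cup\Gamma_N$ we require
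\begin{equation}\label{p2}
u=0\ \text{ on }\Gamma_D,\qquad (\mathbf D\nabla u)\cdot\nu=0\ \text{ on }\Gamma_N.
\end{equation}
The interface $\Sigma$ is a relatively closed subset of $\Omega$ of dimension
$d\in(N-2,N)\cap(0,N)$, and $\mu$ is the $d$-dimensional Hausdorff measure
restricted to $\Sigma$. The interface carries the dynamic condition
\begin{equation}\label{p3}
dN_{\mathbf D}(u)+\bigl(\partial_tu+\beta u+\Theta_\Sigma(u)\bigr)\,d\mu=h(u)\,d\mu .
\end{equation}
In \eqref{p3}, the measure $N_{\mathbf D}(u)$ is the jump of the conormal flux
across $\Sigma$, $0\le\beta\in L^\infty(\Sigma,\mu)$, and
\[
\langle\Theta_\Sigma(u),v\rangle=\iint_{\Sigma\times\Sigma}
K(x,y)(u(x)-u(y))(v(x)-v(y))\,d\mu(x)\,d\mu(y),
\]
where the symmetric kernel $K$ is comparable to $|x-y|^{-d-2s}$ for some
$s\in(0,1)$. The problem is understood variationally. The functions
$f,h\in C^1(\R)$ may grow arbitrarily fast, and the interesting case is that of
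a superlinear source $h$ held in check by an absorption $f$.

The comparison of a boundary source with a bulk absorption by means of an $L^1$
Poincar\'e inequality goes back to Rodr\'iguez-Bernal and Tajdine \cite{RT}
(see also \cite{RB}), and was adapted to dynamic boundary conditions by Gal
\cite{Gal}. Gal and Warma \cite{GW} carried it over to \eqref{p1}--\eqref{p3}.
Their main theorem \cite[Theorem 4.2]{GW} gives an exponential attractor in a
space of bounded functions. Its proof uses the Moser--Alikakos iteration
\cite{Al} three times: for global existence, for smoothing of solutions, and for
smoothing of differences. It continues with the uniform Gronwall lemma, estimates
of time derivatives in a dual space, compactness in a space of trajectories, an
abstract theorem on discrete exponential attractors, and a passage to continuous
time. The underlying well-posedness theory draws on capacities, trace theorems
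for Ahlfors measures and regularity results for subdifferential flows.

Our purpose is to prove the same theorem without these steps. The balance
condition lets the $L^p$ norm of a solution grow at a rate $O(p^{\kappa-1})$ for
some $\kappa$, so one cannot simply let $p\to\infty$. However, along the curve
\[
p(t)=2(1-t/T)^{-1/\kappa}
\]
this rate is integrable on $(0,T)$, while the exponent travels from $2$ to
$\infty$. Differentiating the norm once along the curve gives an
$L^2$--$L^\infty$ estimate (Lemma \ref{moving}), which replaces all three
iterations. Bounded solutions are then handled by Duhamel's formula, and the
attractor is obtained by counting balls. Besides standard Sobolev space theory
on $\Omega$ and the spectral theorem, we quote only two textbook results, both
stated where they are used.

The individual devices are not new. Time-dependent exponents were used by Gross
\cite{Gr} and, for $L^\infty$ bounds, by Davies and Simon \cite{DS}. The power
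law above is the one Davies used for Gaussian heat kernel bounds
\cite{Da87,Da89}. The method was extended to $p$-Laplace flows by Cipriani and
Grillo \cite{CG}, and to Wentzell--Robin conditions by Warma \cite{Wa}. Our
covering argument is that of Efendiev, Miranville and Zelik \cite{EMZ} and
Pra\v z\'ak \cite{Pr}, carried out in continuous time; see also \cite{EFNT} and
the survey \cite{CS}. What we add is the observation that Davies' exponent absorbs
the loss in the nonlinear balance condition, and the shortening of the proof
that results.

Section \ref{lin} sets up the spaces and the linear semigroup. Section \ref{wp}
contains the basic estimate and global well-posedness, and Section \ref{att} the
statement and proof of the main theorem. Three inaccuracies in the formulations
of \cite{GW} are corrected in Remarks \ref{r1}, \ref{r2} and \ref{r3}. The
blow-up results of \cite{GW} are a separate matter and are not discussed.

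\section{The linear semigroup}\label{lin}

We first collect the facts needed about the interface and the linear part of the
problem.

\subsection{Functional setting}

Let $\widetilde W^{1,2}(\Omega\setminus\Sigma)$ be the closure of
$W^{1,2}(\Omega\setminus\Sigma)\cap C(\overline\Omega)$ in
$W^{1,2}(\Omega\setminus\Sigma)$. We assume throughout:
\begin{itemize}
\item[(H1)] $0<\mu(\Sigma)<\infty$, and $\mu(B(x,r))\le Cr^d$ for $x\in\Sigma$
and $0<r\le1$;
\item[(H2)] each element of $\widetilde W^{1,2}(\Omega\setminus\Sigma)$ extends
to an element of $W^{1,2}(\R^N)$;
\item[(H3)] $\|v\|_{L^1(\Sigma,\mu)}\le C\|v\|_{W^{1,1}(\Omega)}$ for
$v\in C^1(\overline\Omega)$.
\end{itemize}
All three are in force in \cite[Theorem 4.2]{GW}. Condition (H1) belongs to the
setting of \cite[Section 2.2]{GW}, and (H2) is the extension property.
Condition (H3) is the trace hypothesis of \cite[Lemma 3.4]{GW}, without which the
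Poincar\'e constant appearing in that theorem is infinite.

Since $\Sigma$ is Lebesgue-null and $C^1(\overline\Omega)$ is dense in
$W^{1,2}(\Omega)$, (H2) gives
$\widetilde W^{1,2}(\Omega\setminus\Sigma)=W^{1,2}(\Omega)$. We therefore work
on $\Omega$, and write $W^{1,2}_{D}$ for the closure in $W^{1,2}(\Omega)$ of
$\{v\in W^{1,2}(\Omega)\cap C(\overline\Omega):v=0\text{ on }\Gamma_D\}$. Put
\[
d\eta=dx+d\mu,\qquad \X^p=L^p(\Omega,\eta)\cong L^p(\Omega)\times L^p(\Sigma,\mu).
\]
The norm of $\X^p$ is $\|\cdot\|_p$, and the inner product of $\X^2$ is
$(\cdot,\cdot)$. Closed balls of $\X^\infty$ are closed in $\X^2$.

By (H3) and density, each $v\in W^{1,1}(\Omega)$ has a trace in
$L^1(\Sigma,\mu)$, through which we view $v$ as an element of $\X^1$. If
$g\in C^1(\R)$ has bounded derivative, then $v\mapsto g(v)$ is continuous on
$W^{1,1}(\Omega)$, $W^{1,2}(\Omega)$ and $L^1(\Sigma,\mu)$. Hence this map
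commutes with the trace, and it preserves $W^{1,2}_D$ if $g(0)=0$. For bounded
$v$, no bound on $g'$ is needed.

\begin{lemma}\label{sob}
Let $v_\Sigma$ denote the $\mu$-mean of $v$, and let $q=1+1/N$.
\begin{enumerate}
\item[(a)] There is a constant $C_{\Omega,\Sigma}$ such that
\begin{equation}\label{poin}
\|v-v_\Sigma\|_{L^1(\Omega)}\le C_{\Omega,\Sigma}\|\nabla v\|_{L^1(\Omega)},
\qquad v\in W^{1,1}(\Omega).
\end{equation}
\item[(b)] $W^{1,2}(\Omega)$ embeds continuously in $\X^{2q}$ and compactly in $\X^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_\Omega$ be the Lebesgue mean of $v$. By (H3),
$|v_\Sigma-v_\Omega|\le C\|v-v_\Omega\|_{W^{1,1}(\Omega)}$. So \eqref{poin}
follows from the usual Poincar\'e inequality on $\Omega$.

(b) For $r\in\{1,q\}$ and $v\in C^1(\overline\Omega)$, apply (H3) to $|v|^{2r}$:
\[
\|v\|_{2r}^{2r}\le C\int_\Omega|v|^{2r-1}(|v|+|\nabla v|)\,dx
\le C\|v\|_{L^{4r-2}(\Omega)}^{2r-1}\|v\|_{W^{1,2}(\Omega)} .
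\]
As $4r-2\le2+4/N$, we have
$W^{1,2}(\Omega)\hookrightarrow L^{4r-2}(\Omega)$, and the inequality extends to
$W^{1,2}(\Omega)$ by density. The case $r=q$ gives the first claim. The case
$r=1$ and Rellich's theorem give the second.
\end{proof}

Fix any constant for which \eqref{poin} holds, and set $a=\mu(\Sigma)/|\Omega|$
and $C_*=aC_{\Omega,\Sigma}$. Since
$\int_\Sigma v\,d\mu-a\int_\Omega v\,dx=a\int_\Omega(v_\Sigma-v)\,dx$, we have
\begin{equation}\label{trace}
\int_\Sigma v\,d\mu\le a\int_\Omega v\,dx+C_*\int_\Omega|\nabla v|\,dx,
\qquad v\in W^{1,1}(\Omega).
\end{equation}

\subsection{The form with the nonlocal interface term}

On $\V=\{v\in W^{1,2}_D:\langle\Theta_\Sigma(v),v\rangle<\infty\}$ define
\[
\cA(u,v)=\int_\Omega\mathbf D\nabla u\cdot\nabla v\,dx+\int_\Sigma\beta uv\,d\mu
+\langle\Theta_\Sigma(u),v\rangle,\qquad \|v\|_\V^2=\cA(v,v)+\|v\|_2^2 .
\]
This is the form $\cA_{\Theta,\Sigma}$ of \cite{GW}.

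\begin{proposition}\label{form}
The form $\cA$ is densely defined and closed in $\X^2$. If $A\ge0$ is the
associated self-adjoint operator, then $e^{-tA}$ is a contraction on $\X^2$ and
on $\X^\infty$, and
\begin{equation}\label{spec}
\|e^{-tA}v\|_\V\le t^{-1/2}\|v\|_2,\qquad
\|e^{-tA}v-v\|_2\le t^{1/2}\|v\|_\V,\qquad 0<t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Summing (H1) over dyadic annuli gives
$\sup_{x\in\Sigma}\int_\Sigma|x-y|^{2-d-2s}\,d\mu(y)<\infty$. Thus $\V$ contains
$C_c^\infty(\Omega)$, which is dense in $\X^2$. A Cauchy sequence in $\V$
converges in $W^{1,2}_D$, hence in $\X^2$, hence $\eta$-a.e.\ along a
subsequence. By Fatou's lemma for the double integral, it converges in $\V$.

If $g$ is smooth, $g(0)=0$ and $0\le g'\le1$, then every $v\in\V$ satisfies
$g(v)\in\V$ and, term by term, $\cA(g(v),g(v))\le\cA(v,v)$. The Beurling--Deny
criterion \cite[Theorem 1.4.1]{FOT} says that the semigroup of a densely defined
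closed nonnegative symmetric form with this property is contractive on
$L^\infty$. Finally, \eqref{spec} follows from the spectral theorem, because
$(1+\sigma)e^{-2t\sigma}\le1/t$ and $(1-e^{-t\sigma})^2\le t\sigma$ for
$\sigma\ge0$ and $0<t\le1$.
\end{proof}

\section{Well-posedness and smoothing results}\label{wp}

For $v\in\X^\infty$, let $F(v)$ equal $-f(v)$ on $\Omega\setminus\Sigma$ and
$h(v)$ on $\Sigma$. The variational form of \eqref{p1}--\eqref{p3} is
$(u',\xi)+\cA(u,\xi)=(F(u),\xi)$ for all $\xi\in\V$. The initial value problem
thus reads
\begin{equation}\label{eq}
u'+Au=F(u),\qquad u(0)=u_0\in\X^\infty .
\end{equation}
The bulk and interfacial parts of $u_0$ are independent of each other.

\begin{definition}\label{sol}
A function $u\in C([0,T];\X^2)\cap C^1((0,T];\X^2)$ is \emph{regular} if it is
bounded in $\X^\infty$ and $u(t)\in D(A)$ for $0<t\le T$. A \emph{strong
solution} on $[0,T]$ is a regular function satisfying \eqref{eq}. It is
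\emph{global} if it is defined and strong on $[0,T]$ for every $T$.
\end{definition}

\begin{remark}\label{r1}
For $t>0$, a strong solution is continuous in $D(A)$ by \eqref{eq}, and in
$\X^\infty$ by Lemma \ref{diff} applied to its time translates. So it has all the
properties in \cite[Definition 3.1]{GW}, except that continuity at $t=0$ is
required here in $\X^2$ instead of $\X^\infty$. This change is necessary. For
$\mathbf D=I$ and $f=h=0$, solutions are smooth in $\Omega\setminus\Sigma$ for
$t>0$, and cannot converge uniformly to a discontinuous datum.
\end{remark}

For $p\ge2$ and bounded $v\in W^{1,2}(\Omega)$, write
\[
\varphi_p(\tau)=|\tau|^{p-2}\tau,\qquad
I_p(v)=(p-1)\int_\Omega|v|^{p-2}|\nabla v|^2\,dx .
\]
The next lemma is the central estimate of the paper.

\begin{lemma}\label{moving}
Let $0\le\varepsilon<d_0$, $M>0$ and $\kappa\ge1$. Let $w$ be regular on
$[0,T]$, and suppose that
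\begin{equation}\label{hyp}
(w'+Aw,\varphi_p(w))\le\varepsilon I_p(w)+Mp^{\kappa-1}\bigl(1+\|w\|_p^p\bigr)
\end{equation}
on $(0,T)$ for every $p\ge2$. Then
\[
\|w(T)\|_\infty\le C\bigl(1+\|w(0)\|_2\bigr),
\]
where $C$ depends only on $T$, $M$, $\kappa$, $d_0-\varepsilon$, $\Omega$ and $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1 (Two inequalities).} Since $\varphi_p$ is increasing and vanishes
at $0$, both interface terms in $\cA(w,\varphi_p(w))$ are nonnegative. Hence
$(Aw,\varphi_p(w))\ge d_0I_p(w)$. The function $\psi=|w|^{p/2-1}w$ satisfies
$\int_\Omega|\nabla\psi|^2dx=\frac{p^2}{4(p-1)}I_p(w)\le pI_p(w)$. By Lemma
\ref{sob}(b),
\[
\|w\|_{pq}^p=\|\psi\|_{2q}^2\le C\bigl(pI_p(w)+\|w\|_p^p\bigr).
\]
Therefore \eqref{hyp} gives constants $c,M_1>0$, independent of $p$, such that
\begin{equation}\label{fixed}
p\,(w',\varphi_p(w))\le-c\|w\|_{pq}^p+M_1p^\kappa\bigl(1+\|w\|_p^p\bigr).
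\end{equation}

Next, let $\theta=1-1/q$, and let $z\ge0$ be bounded with $\int z\,d\eta\le1$.
H\"older's inequality gives $\int z^{1+\theta}d\eta\le\|z\|_q$. Multiplying
$\log(\delta z^\theta)\le\delta z^\theta$ by $z$ and integrating, we get
\begin{equation}\label{ent}
\theta\int z\log z\,d\eta\le\delta\|z\|_q+|\log\delta|\qquad\text{for all }\delta>0 .
\end{equation}

\emph{Step 2 (The moving exponent).} For $0\le t<T$, put
\[
p=p(t)=2(1-t/T)^{-1/\kappa},\qquad y=1+\|w\|_p^p,\qquad z=|w|^p/y .
\]
Then $p'=\omega p^{\kappa+1}$ with $\omega=1/(2^\kappa\kappa T)$. Also
$\int z\,d\eta\le1$ and $\|z\|_q=\|w\|_{pq}^p/y$. The map
$(p,\tau)\mapsto|\tau|^p$ is $C^1$ on $[2,\infty)\times\R$ and $w$ is bounded.
By dominated convergence, $y$ is continuous on $[0,T)$ and $C^1$ on $(0,T)$, with
\[
y'=p\,(w',\varphi_p(w))+\frac{p'}{p}\,y\int z\,(\log z+\log y)\,d\eta .
\]
Using \eqref{fixed} and $\int z\log y\,d\eta\le\log y$, we find
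\[
\frac{d}{dt}\,\frac{\log y}{p}=\frac{y'}{py}-\frac{p'}{p^2}\log y
\le\frac{p'}{p^2}\Bigl(\int z\log z\,d\eta-\frac{c}{\omega p^\kappa}\|z\|_q
+\frac{M_1}{\omega}\Bigr).
\]
By \eqref{ent} with $\delta=\theta c/(\omega p^\kappa)$, the expression in
parentheses is at most $C\log p$. Since $\int_2^\infty p^{-2}\log p\,dp<\infty$,
integration yields
\[
\|w(t)\|_{p(t)}\le y(t)^{1/p(t)}\le Cy(0)^{1/2}=:Y,\qquad 0\le t<T .
\]
Choose $t_n\uparrow T$ such that $w(t_n)\to w(T)$ $\eta$-a.e. We have
$\int(|w(t_n)|/Y)^{p(t_n)}d\eta\le1$, and the integrands tend to infinity a.e.\
on $\{|w(T)|>Y\}$. By Fatou's lemma this set is null.
\end{proof}

Local existence requires no balance condition.

\begin{theorem}\label{local}
For each $R>0$ there is $T_R>0$ such that, whenever $\|u_0\|_\infty\le R$,
problem \eqref{eq} has a strong solution on $[0,T_R]$ with
$\|u(t)\|_\infty\le R+1$. Strong solutions are unique and satisfy
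\begin{equation}\label{duh}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-\sigma)A}F(u(\sigma))\,d\sigma .
\end{equation}
If $u_1,u_2$ are strong solutions bounded by $R$ and
$\ell=1+\max_{[-R,R]}(|f'|+|h'|)$, then
\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|_2\le e^{\ell t}\|u_1(0)-u_2(0)\|_2 .
\end{equation}
\end{theorem}

\begin{proof}
We use the following standard result \cite[Theorems 6.1.2 and 4.3.1, Corollary
4.3.3]{Pa}. Let $A\ge0$ be self-adjoint on a Hilbert space $H$, let $F:H\to H$ be
globally Lipschitz, and let $u_0\in H$. Then $u'+Au=F(u)$, $u(0)=u_0$, has a
unique solution in $C([0,T];H)\cap C^1((0,T];H)$ with $u(t)\in D(A)$ for $t>0$,
and this solution satisfies \eqref{duh}.

Modify $f$ and $h$ outside $[-R-1,R+1]$ so that they become bounded and
Lipschitz, and take $H=\X^2$. By \eqref{duh} and Proposition \ref{form},
$\|u(t)\|_\infty\le R+C_Rt$. So $u$ solves the original problem for
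$t\le T_R:=1/C_R$. Every strong solution solves such a modified problem, and
hence satisfies \eqref{duh}. Finally, $w=u_1-u_2$ satisfies
$\frac12\frac{d}{dt}\|w\|_2^2\le\ell\|w\|_2^2$. This gives \eqref{lip} and
uniqueness, even among solutions that satisfy the equation only for a.e.\ $t$, as
in \cite{GW}.
\end{proof}

To state the balance conditions, define, for $m\ge1$ and $\varepsilon>0$,
\[
b_{m,\varepsilon}(\tau)=-f(\tau)\tau+a\,h(\tau)\tau
+\frac{C_*^2}{4m\varepsilon}\bigl(h'(\tau)\tau+mh(\tau)\bigr)^2 .
\]

\begin{theorem}\label{global}
Assume that one of the following holds for some $\tau_0>0$.
\begin{itemize}
\item[(B1)] There are $\varepsilon\in(0,d_0)$, $\lambda>0$ and a positive
function $L$, with $L(m)=O(m^\lambda)$ as $m\to\infty$, such that
\[
|\tau|^{m-1}b_{m,\varepsilon}(\tau)\le L(m)\bigl(|\tau|^{m+1}+1\bigr)
\qquad\text{for } m\ge1,\ |\tau|\ge\tau_0 .
\]
\item[(B2)] There are $c_f,c_h>0$ such that $f(\tau)\tau\ge-c_f\tau^2$ and
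$h(\tau)\tau\le c_h\tau^2$ for $|\tau|\ge\tau_0$.
\end{itemize}
Then \eqref{eq} has a unique global strong solution for every
$u_0\in\X^\infty$. Moreover, for each $T>0$ there is $C_T$, independent of
$u_0$, such that
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C_T\bigl(1+\|u(t-T)\|_2\bigr),\qquad t\ge T .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (Verification of \eqref{hyp}).} Let $u$ be a strong solution and
$p=m+1$. Apply \eqref{trace} to $h(u)\varphi_p(u)$, whose gradient is
$|u|^{m-1}(h'(u)u+mh(u))\nabla u$. Young's inequality then gives, for every
$\varepsilon>0$,
\begin{equation}\label{bal}
(F(u),\varphi_p(u))\le\varepsilon I_p(u)+\int_\Omega|u|^{m-1}b_{m,\varepsilon}(u)\,dx .
\end{equation}
This is the computation of \cite{RT,RB,GW}, and it uses neither (B1) nor (B2).

Under (B1) we have $b_{m,\varepsilon}(\tau)\le2L(m)\tau^2$ for
$|\tau|\ge\max(1,\tau_0)$, and $b_{m,\varepsilon}(\tau)\le Cm$ for the remaining
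$\tau$. Thus $b_{m,\varepsilon}(\tau)\le Cm^{\lambda+1}(1+\tau^2)$ on $\R$, for
$m=1$ and for large $m$. Since $b_{m,\varepsilon}(\tau)$ is convex in $m$, the
same holds for all $m\ge1$ with a larger $C$. As
$|\tau|^{p-2}(1+\tau^2)\le2(1+|\tau|^p)$, \eqref{bal} shows that $u$ satisfies
\eqref{hyp} with $\kappa=\lambda+2$.

Under (B2), both $-f(\tau)\tau$ and $h(\tau)\tau$ are at most $C(1+\tau^2)$ on
$\R$. So \eqref{hyp} holds directly, with $\varepsilon=0$ and $\kappa=1$. In
either case $M$ does not depend on $u$.

\emph{Step 2 (Continuation).} Lemma \ref{moving} gives \eqref{smooth} for as long
as $u$ exists. By \eqref{hyp} with $p=2$, the norm $\|u(t)\|_2$ grows at most
exponentially. Let $\|u_0\|_\infty\le R$. Theorem \ref{local} for $t\le T_R$, and
\eqref{smooth} with $T=T_R$ afterwards, bound $\|u(t)\|_\infty$ on bounded time
intervals. The local existence time depends only on this norm, so $u$ is global.
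\end{proof}

\begin{remark}\label{r2}
Conditions (B1) and (B2) are those of Theorem 3.7 and Corollary 3.9 of \cite{GW}.
The latter is printed without the factor $\tau$ on the left-hand sides, but its
proof and the sentence introducing it show that (B2) is meant. Read literally, it
would admit $-f(\tau)=h(\tau)=\tau^2$, for which solutions can blow up (take
$\Gamma_D=\emptyset$ and test with $1$).
\end{remark}

\section{Attractors of finite dimension}\label{att}

Under (B1) or (B2), the formula $\cS(t)u_0=u(t)$ defines a semigroup on
$\X^\infty$. Let $\cX=\V\cap\X^\infty$, normed by
$\|\cdot\|_\V+\|\cdot\|_\infty$. We write $\dist$ for the Hausdorff
semidistance. The fractal dimension of a set is
$\limsup_{r\to0}\log n(r)/\log(1/r)$, where $n(r)$ is the least number of balls
of radius $r$ that cover it.

\begin{definition}\label{expo}
An \emph{exponential attractor} for $\cS(t)$ is a set $\cG$ with the following
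properties:
\begin{itemize}
\item it is compact in $\X^2$ and bounded in $\cX$;
\item $\cS(t)\cG\subset\cG$ for all $t\ge0$;
\item its fractal dimension in $\X^\infty$ is finite;
\item there is $\rho>0$ such that, for every bounded $B\subset\X^\infty$,
\[
\dist_{\X^\infty}(\cS(t)B,\cG)\le C_Be^{-\rho t},\qquad t\ge0 .
\]
\end{itemize}
\end{definition}

We can now state the theorem of Gal and Warma \cite[Theorem 4.2]{GW}.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)} and either \textup{(B1)} or \textup{(B2)}. Suppose
that, for some $\varepsilon\in(0,d_0)$, $C_{f,h}\ge0$ and
$\lambda_*\in[0,\overline C)$,
\begin{equation}\label{diss}
b_{1,\varepsilon}(\tau)\le\lambda_*\tau^2+C_{f,h},\qquad\tau\in\R,
\end{equation}
where $\overline C$ is the best constant in
\begin{equation}\label{best}
\overline C\|v\|_2^2\le(d_0-\varepsilon)\int_\Omega|\nabla v|^2dx
+\int_\Sigma\beta v^2d\mu+\langle\Theta_\Sigma(v),v\rangle,\qquad v\in\V .
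\end{equation}
Then $\cS(t)$ has an exponential attractor.
\end{theorem}

\begin{remark}\label{r3}
The dependence of $C_B$ on $B$ is not displayed in \cite[Definition 4.1]{GW}, but
it is forced by taking $t=0$. Our proof gives slightly more than is stated:
compactness, finite dimension and, for large $t$, exponential attraction all hold
in the norm of $\cX$. As usual, a compact attracting set contains a global
attractor (see \cite[Section 2]{CS}), which therefore has finite dimension too,
as in \cite[Theorem 4.4]{GW}.
\end{remark}

The proof rests on an estimate for differences and on the choice of an absorbing
set.

\begin{lemma}\label{diff}
Let $0<T\le1$, and let $u_1,u_2$ be strong solutions on $[0,T]$, bounded by $R$
in $\X^\infty$. Then
\[
\|u_1(T)-u_2(T)\|_\cX\le C_{R,T}\|u_1(0)-u_2(0)\|_2 .
\]
\end{lemma}

\begin{proof}
By uniqueness we may assume $u_1(0)\ne u_2(0)$. The function
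$w=(u_1-u_2)/\|u_1(0)-u_2(0)\|_2$ satisfies $|w'+Aw|\le\ell|w|$. So \eqref{hyp}
holds with $\varepsilon=0$, $\kappa=1$ and $M=\ell$, and Lemma \ref{moving}
bounds $\|w(T)\|_\infty$. By \eqref{duh}, \eqref{spec} and \eqref{lip},
\[
\|w(T)\|_\V\le T^{-1/2}+\ell e^{\ell}\int_0^T(T-\sigma)^{-1/2}\,d\sigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{absorb}
Under the assumptions of Theorem \ref{main}, every bounded set
$B\subset\X^\infty$ has a bounded orbit $\bigcup_{t\ge0}\cS(t)B$. Moreover, there
is a nonempty, positively invariant set $\cB$, bounded in $\X^\infty$ and closed
in $\X^2$, such that each such $B$ satisfies $\cS(t_B)B\subset\cB$ for some $t_B$.
\end{lemma}

\begin{proof}
Test \eqref{eq} with $u$. By \eqref{bal} with $m=1$, \eqref{diss} and
\eqref{best},
\[
\tfrac12\tfrac{d}{dt}\|u\|_2^2+(\overline C-\lambda_*)\|u\|_2^2\le C_{f,h}|\Omega| .
\]
Integrating and inserting the result in \eqref{smooth}, we obtain
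\[
\|u(t)\|_\infty\le C'_T\bigl(1+e^{-(\overline C-\lambda_*)t}\|u_0\|_2\bigr),
\qquad t\ge T>0 .
\]
The choice $T=T_R$, together with Theorem \ref{local}, proves the first claim.
The choice $T=1$ shows that every bounded set eventually enters
\[
\cB=\bigl\{v\in\X^\infty:\ \|\cS(t)v\|_\infty\le2C_1'\ \text{ for all }t\ge0\bigr\}.
\]
This set is bounded and positively invariant by definition. By the first claim
and \eqref{lip}, each $\cS(t)$ is $\X^2$-continuous on bounded subsets of
$\X^\infty$. Hence $\cB$ is closed in $\X^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Unless stated otherwise, distances, diameters and closures refer to $\X^2$. By
Lemma \ref{diff}, there is $\Lambda$ such that
\begin{equation}\label{one}
\|\cS(1)v_1-\cS(1)v_2\|_\cX\le\Lambda\|v_1-v_2\|_2,\qquad v_1,v_2\in\cB .
\end{equation}
In particular, the positively invariant set $\cS(1)\cB\subset\cX$ is bounded in
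$\cX$. Then \eqref{duh} and \eqref{spec} give
\begin{equation}\label{time}
\|\cS(t)v-v\|_2\le t^{1/2}\|v\|_\V+Ct\le C't^{1/2},
\qquad v\in\cS(1)\cB,\quad 0\le t\le1 .
\end{equation}

\emph{Step 1 (Finite nets).} By Lemma \ref{sob}(b), the ball
$\{\|v\|_\cX\le\Lambda\}$ is covered by a finite number $n_0$ of sets of diameter
at most $1/2$. By \eqref{one}, translation and scaling, $\cS(1)$ maps any subset
of $\cB$ of diameter at most $r$ onto a union of at most $n_0$ subsets of $\cB$
of diameter at most $r/2$. Hence $\cS(k)\cB$ is a union of at most $n_0^k$
nonempty sets of diameter at most $r_02^{-k}$, where $r_0$ is the diameter of
$\cB$. Picking a point in each, we obtain sets $E_k$, $k\ge1$, with
\begin{equation}\label{net}
E_k\subset\cS(k)\cB,\qquad\#E_k\le n_0^k,\qquad
\dist_{\X^2}(\cS(k)\cB,E_k)\le r_02^{-k}.
\end{equation}
Define
\[
\cM=\overline{\bigcup_{k\ge1}\ \bigcup_{t\ge0}\cS(t)E_k}\subset\cB,
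\qquad \cG=\cS(1)\cM .
\]
Since $\cS(t)$ is continuous on $\cB$, the set $\cM$ is positively invariant, and
so is $\cG$.

\emph{Step 2 (Dimension).} Fix an integer $n\ge1$ and consider a point $\cS(t)v$
with $v\in E_k$. If $k+t\ge n$, it lies in $\cS(n)\cB$, hence within $r_02^{-n}$
of $E_n$. Otherwise $k<n$ and $t<n$. In that case \eqref{time} places it within
$C'2^{-n}$ of $\cS(j4^{-n})v$, where $j=\lfloor4^nt\rfloor<n4^n$. Thus $\cM$ is
covered by at most
\[
n_0^n+n\cdot n_0^n\cdot n4^n\le2n^2(4n_0)^n
\]
closed balls of radius $(r_0+C')2^{-n}$ with centers in $\cM$. So $\cM$ is
compact in $\X^2$, with fractal dimension at most $2+\log_2n_0$. By \eqref{one},
$\cG$ is compact in $\cX$ and satisfies the same dimension bound there. Both
properties pass to $\X^\infty$ and $\X^2$.

\emph{Step 3 (Attraction).} Let $B\subset\X^\infty$ be bounded and
$t\ge t_B+2$. Put $k=\lfloor t-t_B\rfloor-1\ge1$. Then
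$\cS(t)B\subset\cS(1)\cS(k)\cB$, while $\cS(1)E_k\subset\cG$. By \eqref{one} and
\eqref{net},
\[
\dist_\cX(\cS(t)B,\cG)\le\Lambda r_02^{-k}\le\Lambda r_0\,2^{t_B+2}\,2^{-t}.
\]
For $t\le t_B+2$, the semidistance in $\X^\infty$ is bounded, by Lemma
\ref{absorb}. Hence $\cG$ is an exponential attractor, with $\rho=\log2$.
\end{proof}

\end{document}
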